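\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\cs}{cs}

\title{On the diffeomorphism types of Eschenburg spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Summary}

We determine which closed smooth 7-manifolds are diffeomorphic to an Eschenburg space. Apart from the cohomology ring, the spin condition and the vanishing of $\pi_4$, the only obstruction is an explicit system of three congruences. The criterion depends only on the homeomorphism type. Hence every smooth structure on an Eschenburg space is again an Eschenburg space, which answers a question of Butler.

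We then apply the criterion to the cohomogeneity one manifolds $Q_k$ and $R$ of Grove, Wilking and Ziller, who asked which $Q_k$ are Eschenburg spaces. This happens for an explicit infinite set of $k$, which has density zero. The remaining $Q_k$, as well as $R$, are not even homeomorphic to an Eschenburg space.

\section*{Introduction}

\noindent\textbf{Eschenburg Spaces.} Let $\bk,\bl\in\Z^3$ satisfy $\sum k_i=\sum l_i$, and let $S^1$ act on $\SU(3)$ by
\[
\zeta\cdot g=\diag(\zeta^{k_1},\zeta^{k_2},\zeta^{k_3})\,g\,\diag(\zeta^{-l_1},\zeta^{-l_2},\zeta^{-l_3}).
\]
If the action is free, the quotient $E_{\bk,\bl}$ is called an \emph{Eschenburg space}. All these spaces have non-negative sectional curvature, and infinitely many have positive curvature \cite{Esc}. We impose no curvature condition in this paper.

A closed, simply connected, smooth spin 7-manifold $M$ is \emph{of type $E_r$} if $H^2(M)=\Z x$, $H^3(M)=0$, and $H^4(M)$ is generated by $x^2$ and has finite order $r\ge1$. The space $E_{\bk,\bl}$ is of this type with
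\[
r=|\rho|,\qquad \rho:=\sigma_2(\bk)-\sigma_2(\bl),
\]
where $\sigma_i$ is the $i$-th elementary symmetric polynomial. Kreck and Stolz \cite{KS} classified manifolds of type $E_r$ by three invariants $s_1,s_2,s_3\in\Q/\Z$, which are built from Eta invariants. We shall replace the last two by the residue classes
\[
\lambda:=2r(s_3-4s_2)\in\Z/2r,\qquad \mu:=24r\,s_2\in\Z/24r .
\]
Modulo $r$, they encode the linking form and the first Pontrjagin class.\\

\noindent\textbf{The Realization Problem.} The invariants $s_i$ were computed for the homogeneous Eschenburg spaces in \cite{KS}, for a larger family by Astey, Micha and Pastor \cite{AMP}, and by Kruggel \cite{Kr05} under a coprimality assumption known as condition (C). The homotopy classification is due to Kruggel \cite{Kr97} and Milgram \cite{Mil}. These results allow one to compare two given spaces, and they underlie the computer searches in \cite{CEZ,EZ}.

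They do not say which values of the invariants occur. For fixed $r$ there are infinitely many parameters $(\bk,\bl)$, so that a search cannot show that a given manifold is missing from the list. Two instances of this problem have been raised explicitly.
\begin{itemize}
\item Butler \cite[Question 1]{But} asks whether every smooth structure on an Eschenburg space is diffeomorphic to an Eschenburg space. He studies this numerically.
\item Grove, Wilking and Ziller \cite[Introduction]{GWZ} ask which of their candidates $Q_k$ for positive curvature are diffeomorphic to Eschenburg spaces. The manifold $Q_1$ is one, and all $Q_k$ have the right cohomology ring \cite{EU}. For the companion family $P_k$, the diffeomorphism types were determined by Goette \cite{Goe}.
\end{itemize}

\noindent\textbf{Concern of this Paper.} We solve the realization problem in general. For integers $a,b,m,n$ we always write
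\begin{equation}\label{Param}
c=a+b-m-n,\quad d_1=a+b-m,\quad d_2=a+b-n,\quad A=d_1^2-d_1d_2+d_2^2 .
\end{equation}

\begin{main}\label{Main}
Let $M$ be of type $E_r$, and let $r':=r\cdot\gcd(3,r)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $M$ is homeomorphic to an Eschenburg space.
\item[(ii)] $M$ is diffeomorphic to an Eschenburg space.
\item[(iii)] $r$ is odd, $\pi_4(M)=0$, and there are integers $a,b,m,n$ with
\begin{equation}\label{Cong}
\begin{aligned}
ab-mn&\equiv r &&\bmod r',\\
\lambda(M)\cdot abc&\equiv1 &&\bmod r,\\
\mu(M)\cdot abc&\equiv1-A+2r &&\bmod r' .
\end{aligned}
\end{equation}
\end{enumerate}
\end{main}

\begin{maincor}
Butler's question has a positive answer: all 28 oriented smooth structures on an Eschenburg space are represented by Eschenburg spaces.
\end{maincor}

The system \eqref{Cong} can be tested one prime at a time. For large primes it reduces to a condition on the Pontrjagin class.

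\begin{main}\label{Large}
Let $M$ be of type $E_r$, where all prime factors of $r$ exceed $750$. Then $M$ is diffeomorphic to an Eschenburg space if and only if $\pi_4(M)=0$ and $p_1(M)\in\Z/r$ is non-zero modulo every prime factor $\ell$ of $r$ with $\ell\equiv2\bmod3$.
\end{main}

\noindent\textbf{The Manifolds $\boldsymbol{Q_k}$ and $\boldsymbol R$.} Here $r=2k+1$ for $Q_k$, and $r=35$ for the exceptional candidate $R$ of \cite{GWZ}.

\begin{main}\label{Qk}
The manifold $Q_k$ is diffeomorphic to an Eschenburg space if and only if
\begin{enumerate}
\item[(a)] $k\equiv1$ or $2\bmod4$, and
\item[(b)] $2k+1$ is not divisible by $7$, by $27$, or by any prime $\ell\equiv2\bmod3$.
\end{enumerate}
The other $Q_k$ and the manifold $R$ are not homeomorphic to any Eschenburg space.
\end{main}

The first values satisfying (a) and (b) are $k=1,6,9,18,21,30,33$. By Dirichlet's theorem there are infinitely many, and they have density zero. The recent preprint \cite{PQ} constructs positively curved metrics on the $Q_k$. We do not use this result, but together with it Theorem \ref{Qk} shows that almost all $Q_k$ are positively curved manifolds different from all Eschenburg spaces. For the $k>1$ satisfying (a) and (b), we do not decide whether the Eschenburg space can be taken from the positively curved subfamily.\\

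\noindent\textbf{Outline of this Paper.} Both classes of manifolds are Seifert fibered over orbifolds. For such fibrations, the adiabatic limit of an Eta invariant consists of a term which is local on the base and of Dedekind sums coming from the singular fibers, see \cite{Goe}. We use a topological version of this decomposition, in which the fibers are filled in.
\begin{itemize}
\item Section \ref{Sec:KS} recalls the classification and shows that the singular fibers do not contribute to $s_2$ and $s_3$ at primes not dividing their multiplicities.
\item Section \ref{Sec:Local} uses this to prove that (i) and (iii) of Theorem \ref{Main} are equivalent.
\item Section \ref{Sec:Smooth} treats $s_1$, where the Dedekind sums cannot be avoided. We construct families along which they reduce to a quadratic polynomial and two explicit jumps.
\item Section \ref{Sec:Cong} solves the congruences and proves Theorem \ref{Large}.
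\item Section \ref{Sec:Qk} proves Theorem \ref{Qk}. A trigonometric sum is evaluated in the appendix.
\end{itemize}

\section{The Kreck--Stolz Invariants}\label{Sec:KS}

We first collect what we need about manifolds of type $E_r$. Throughout, $\ell$ denotes a prime and $\Z_{(\ell)}\subset\Q$ the localization of $\Z$ at $\ell$.

\subsection{The Classification}

Let $M$ be oriented and of type $E_r$. Since $\Omega_7^{\rm Spin}(\C P^\infty)=0$, it bounds a spin manifold $W$ over which $x$ extends to a class $z$. We have $H^4(W,M;\Q)\cong H^4(W;\Q)$. Thus a product of two classes of degree 4 can be evaluated on $[W,M]$, and we denote the resulting rational number by the product itself. With $p:=\frac12p_1(W)$ one defines, modulo $\Z$,
\[
s_1=\frac{p^2-\Sign(W)}{224},\qquad s_{j+1}=\int_{(W,M)}(e^{jz}-1)\,\widehat A(W)\quad(j=1,2).
\]
Explicitly, $s_2=(z^4-z^2p)/24$ and $s_3=4s_2+z^4/2$. Therefore
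\[
\lambda=r\,z^4\bmod 2r,\qquad \mu=r\,(z^4-z^2p)\bmod 24r .
\]
These are integers, because $rz^2$ lifts to $H^4(W,M;\Z)$. Moreover,
\begin{equation}\label{Pont}
\tfrac12p_1(M)=A_0x^2,\quad\text{where}\quad A_0\lambda\equiv\lambda-\mu\bmod r .
\end{equation}

\begin{theorem}[Kreck--Stolz \cite{KS}]\label{KSThm}
Two oriented manifolds of type $E_r$ are orientation preservingly diffeomorphic if and only if their invariants $s_1,s_2,s_3$ agree. They are orientation preservingly homeomorphic if and only if $28s_1,s_2,s_3$ agree.
\end{theorem}

The next two lemmas are of a known kind, compare \cite{Kr97,Kr05}. We include the short proofs.

\begin{lemma}\label{Gauss}
The class $\mu$ is even, and $28s_1$ is determined by $r$, $\lambda$ and $\mu$.
\end{lemma}

\begin{proof}
By surgery we may assume that $W$ is simply connected with $H_3(W)=0$. Then $H^4(W,M)$ is a non-degenerate lattice with dual lattice $H^4(W)$ and discriminant group $H^4(M)$. The class $p$ reduces to the Wu class $v_4$, so it is characteristic. Applying this to the lift of $rz^2$ gives $r\lambda\equiv\lambda-\mu\bmod2$. Hence $\mu$ is even for odd $r$, which is the only case in which we claim and use the first assertion. For the second, van der Blij's formula \cite{vdB} reads
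\[
\sum_{j=0}^{r-1}\exp\big(\pi i(j^2z^4+jz^2p)\big)=\sqrt r\,\exp\Big(2\pi i\,\frac{\Sign(W)-p^2}{8}\Big).
\]
The left hand side depends only on $z^4$ and $z^2p$ modulo 2, hence only on $\lambda$ and $\mu$. The right hand side is $\sqrt r\exp(-2\pi i\cdot28s_1)$.
\end{proof}

\begin{lemma}\label{Pi4}
Let $r$ be odd. Then $\pi_4(M)=0$ if and only if $\lambda$ is odd.
\end{lemma}

\begin{proof}
We use $\Z/2$ coefficients, and view the classifying map $M\to K:=\C P^\infty$ of $x$ as an inclusion. Let $\theta\in H^4(K,M)$ be the unique lift of $x^2$, and let $\omega$ generate $H^5(M)$. Since $\Sq^2x^2=0$, we have $\Sq^2\theta=\varepsilon\,\delta\omega$ with $\varepsilon\in\Z/2$. We pull $\theta$ back to $(W,M)$. As $W$ is spin,
\[
0=\Sq^2(z\theta)=z^2\theta+\varepsilon\,\delta(x\omega).
\]
Thus $\varepsilon\equiv\lambda\bmod2$.

Let $\widehat M\to M$ be the circle bundle with Euler class $x$, that is, the homotopy fiber of $M\to K$. By the Gysin sequence it has the homology of $S^3\times S^5$, and $\omega$ pulls back to the generator of $H^5(\widehat M)$. By the Hurewicz theorem, the map from the cone pair $(C\widehat M,\widehat M)$ to $(K,M)$ pulls $\theta$ back to the coboundary of the generator of $H^3(\widehat M)$. Hence $\Sq^2$ is non-zero on $H^3(\widehat M)$ precisely if $\varepsilon=1$. Since $\widehat M\simeq S^3\cup e^5\cup e^8$, this happens precisely if $\pi_4(M)=\pi_4(\widehat M)$ vanishes.
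\end{proof}

\subsection{Orbifold Fillings}

Now let $W$ be a compact, oriented 8-orbifold which is smooth near $\partial W=M$. Let $L$ be an orbifold line bundle whose first Chern class $z$ restricts to $x$.

\begin{prop}\label{LocalProp}
Assume that $W$ has a spin$^c$ structure whose determinant line bundle is trivial over $M$ and has first Chern class $e$. Assume also that the orders of all isotropy groups divide $h$, and that these groups act faithfully on the fibers of some orbifold line bundle $T$. Then
\[
s_{j+1}(M)\equiv\int_{(W,M)}\big(\exp(jz)-1\big)\exp(e/2)\,\widehat A(W)\mod\Z[1/h],\qquad j=1,2 .
\]
\end{prop}

\begin{proof}
Let $W'$ be a smooth spin filling over which $L|_M$ extends, and put $X:=W\cup-W'$. Since $T|_M$ is a power of $L|_M$, the bundle $T$ extends over $X$. So does the spin$^c$ structure, since $H^2(M)$ is torsion free. The difference of the two sides of the assertion is the integral of the same expression over $X$.

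The polynomials $T-1$ and $1+T+\dots+T^{h-1}$ are comaximal in $\Z[1/h][T]$. We can thus choose $\varphi$ in this ring with
\[
\varphi\equiv1\bmod(T-1)^5,\qquad\varphi\equiv0\bmod(1+T+\dots+T^{h-1})^5 .
\]
Kawasaki's theorem \cite{Kaw81} expresses the index of the Dirac operator twisted by $(L^j-1)\otimes\varphi(T)$ as a sum over the sectors of $X$. Each integrand contains the equivariant Chern character of $\varphi(T)$ as a factor. This factor is $\varphi(\zeta\exp c_1(T))$, where $\zeta$ is the $h$-th root of unity by which the sector acts on $T$. It equals 1 on the untwisted sector. On all other sectors $\zeta\ne1$, and it vanishes. Hence the integral over $X$ equals the index, which lies in $\Z[1/h]$.
\end{proof}

\noindent\textbf{Dedekind Sums.} For a complex variable $w$ and an integer $x$ we abbreviate
\[
\ct(x):=\cot(\pi xw),\qquad\cs(x):=1/\sin(\pi xw).
\]
If $x_1,\dots,x_j$ are non-zero integers with even sum, then
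\[
\Psi(x_1,\dots,x_j):=\prod_i\ct(x_i)+14\prod_i\cs(x_i)
\]
is a function on $\C/\Z$. Let $Z_h:=\frac1h\Z/\Z$. For odd $h>0$ prime to all $x_i$ we put
\[
D(h;x_1,\dots,x_4):=\frac1h\sum_{0\neq w\in Z_h}\Psi(x_1,\dots,x_4).
\]
This is odd in each $x_i$. It is unchanged if the $x_i$ are altered modulo $h$, as long as their sum remains even.

\begin{prop}\label{IsolProp}
Assume that $W$ is spin, and that all its singularities are isolated and of the form $\C^4/(\Z/h)$, with $h$ odd and with weights $x_1,\dots,x_4$ chosen to have even sum. Then
\[
224\,s_1(M)\equiv p^2-\Sign(W)+\sum D(h;x_1,\dots,x_4)\mod224,
\]
where the sum runs over the singular points.
\end{prop}

\begin{proof}
Form $X$ as before. By \cite{Kaw78,Kaw81}, a singular point contributes $\frac1h\sum_w\prod_i\ct(x_i)$ to the signature of $X$, and $\frac1{16h}\sum_w\prod_i\cs(x_i)$ to the index of the Dirac operator. In degree 8 we have $224\widehat A+\mathcal L=p^2$, where $\mathcal L$ is the Hirzebruch class. Hence $p^2[X]-\Sign(X)+\sum D$ is 224 times the index.
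\end{proof}

\section{Eschenburg Spaces, Local Considerations}\label{Sec:Local}

In this section we compute $\lambda$ and $\mu$ one prime at a time. The advantage is that a different fibration may be used for each prime, so that condition (C) is not needed.

\subsection{The Invariants at a Prime}

We orient $E_{\bk,\bl}$ by a fixed orientation of $\SU(3)$ and the direction of the circle. The oriented diffeomorphism type does not change if we permute the entries of $\bk$ or $\bl$, or add a constant to all six entries. It is also unchanged if we interchange $\bk$ and $\bl$, as $g\mapsto g^{-1}$ shows. The interchange reverses the sign of $\rho$. Passing to $(-\bk,-\bl)$ reverses the orientation.

After normalizing $l_1=0$, there are unique integers $a,b,m,n$ such that, in the notation \eqref{Param},
\[
\bk=(a,b,c),\qquad\bl=(0,d_1,d_2),\qquad\text{and then}\qquad\rho=ab-mn .
\]
The action is free if and only if there is no prime modulo which $\bk$ is a permutation of $\bl$. Since $\prod(X-k_i)-\prod(X-l_i)=\rho X-abc$, this means
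\begin{equation}\label{Free}
\gcd(\rho,abc)=1 .
\end{equation}

Two triples with equal sums and equal sets of residues modulo 2 are permutations of each other modulo 2. For a free action, some entry of one triple therefore differs in parity from all entries of the other. Using the symmetries above, \emph{we can thus achieve that $abc$ is odd.} Then $\sigma_2(\bk)$ is odd and $d_1d_2$ is even, so that $\rho$ is odd.

\begin{prop}\label{EschLocal}
If $\ell\nmid abc$, then the invariants of $E_{\bk,\bl}$ satisfy
\[
\frac\lambda r\equiv\frac1{\rho\,abc}\bmod2\Z_{(\ell)},\qquad
\frac\mu r\equiv\frac{1-A+2\rho}{\rho\,abc}\bmod24\Z_{(\ell)} .
\]
\end{prop}

\begin{proof}
The first two columns identify $\SU(3)$ with the sphere bundle of $V\to S^5$, where $V_v=v^\perp\subset\C^3$. We use this to orient $\SU(3)$. The circle acts on $S^5$ with weights $a,b,c$. Thus $E_{\bk,\bl}$ bounds the disk bundle
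\[
W:=D(V)/S^1
\]
over the weighted projective plane $B=S^5/S^1$. The isotropy groups have orders dividing $abc$, and they act faithfully on the line bundle $L$ associated to the circle. We have $\int_Bz^2=1/abc$. Stably,
\[
TB=\sum_iL^{k_i},\qquad V=\sum_iL^{k_i-d_1}-L^{-d_1}.
\]
It follows that $c_1(W)=2d_2z$, so that $W$ is spin, and that
\[
c_2(V)=\rho z^2,\qquad p=\big(a^2+b^2+c^2-d_1d_2\big)z^2=(A-2\rho)z^2 .
\]
The Thom class maps to $\rho z^2$. Hence
\begin{equation}\label{Numbers}
z^4=\frac1{\rho\,abc},\qquad z^2p=\frac{A-2\rho}{\rho\,abc},\qquad p^2=\frac{(A-2\rho)^2}{\rho\,abc}.
\end{equation}
Now apply Proposition \ref{LocalProp}.
\end{proof}

\begin{remark}
If $a,b,c$ are pairwise coprime, removing the singular points of $W$ gives a cobordism to three lens spaces. This is the approach of Kruggel \cite{Kr05}, and \eqref{Kruggel} below is a version of his formula for $s_1$.
\end{remark}

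\begin{proof}[Proof of Theorem \ref{Main}, (i) $\Rightarrow$ (iii)]
Changing the signs of $a,b,m,n$ shows that (iii) does not depend on the orientation. By Theorem \ref{KSThm} we may thus assume that $M=E_{\bk,\bl}$. We have seen that $r$ is odd. With parameters for which $abc$ is odd, Proposition \ref{EschLocal} shows that $\lambda$ is odd. Hence $\pi_4(M)=0$ by Lemma \ref{Pi4}. Finally, choose parameters with $\rho=r$. By \eqref{Free}, Proposition \ref{EschLocal} applies to every $\ell\mid r$ and yields \eqref{Cong}.
\end{proof}

\subsection{Realizing the Homeomorphism Type}

Residue classes of parameters are lifted as follows. Suppose that $a_0b_0-m_0n_0\equiv\rho\bmod h$ with $a_0$ prime to $h$. For $a\equiv a_0\bmod h$ and integers $u,t$ put
\begin{equation}\label{Lift}
m=1+au,\qquad n=at-\rho,\qquad b=mt-\rho u .
\end{equation}
Then $ab-mn=\rho$. We can choose $u$ and $t$ so that $m\equiv m_0$ and $n\equiv n_0$ modulo $h$, and then also $b\equiv b_0$.

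\begin{prop}\label{Class}
Assume that $M$ satisfies (iii). There are $\rho=\pm r$ and a residue class of $(a,b,m,n)$ modulo $24r$ with the following properties.
\begin{enumerate}
\item[(1)] $ab-mn\equiv\rho\bmod24r$.
\item[(2)] $a$ is prime to $6r$, $bc$ is prime to $2r$, and $3$ does not divide both $b$ and $c$.
\item[(3)] Every quadruple in this class with $ab-mn=\rho$ defines an Eschenburg space with the same $\lambda$ and $\mu$ as $M$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\mu=\mu(M)$ is even, we can choose the sign so that $\rho\equiv1-\mu\bmod4$. We prescribe the class separately modulo $r'$, modulo 8 and, if $3\nmid r$, modulo 3. In each case, Proposition \ref{EschLocal} shows that these residues determine the corresponding parts of $\lambda$ and $\mu$.

\emph{Modulo $r'$.} Lift a solution of \eqref{Cong} to a quadruple of determinant $r$. By \eqref{Free} it defines an Eschenburg space, which has the required $\lambda$ modulo $r$ and $\mu$ modulo $r'$. Interchange $\bk$ and $\bl$ if $\rho=-r$, normalize again, and reduce modulo $r'$.

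\emph{Modulo $8$.} Let $\bk$ be one of $\pm(1,1,1)$ and $\pm(1,1,-1)$. Since $\sigma_1(\bk)$ is odd, $d_1(\sigma_1(\bk)-d_1)$ takes every even value modulo 8. We can therefore solve $d_1d_2\equiv\sigma_2(\bk)-\rho$. Then $\lambda$ is odd, as is $\lambda(M)$ by Lemma \ref{Pi4}. Moreover, $A=\sigma_1(\bk)^2-3d_1d_2$ gives
\[
1-A+2\rho\equiv3\sigma_2(\bk)-\rho\equiv1-\rho\ \text{ respectively }\ 5-\rho\mod8 .
\]
If $\rho\equiv1\bmod4$, we obtain the values $0$ and $4$ for $\mu$ modulo 8. If $\rho\equiv3\bmod4$, the two signs of $\bk$ give the values 2 and 6.

\emph{Modulo $3$, if $3\nmid r$.} Assume first that $\rho\equiv1\bmod 3$. The pair $\bk\equiv(1,1,1)$, $\bl\equiv(0,1,-1)$ gives $\mu\equiv0$. The pair $\bk\equiv(1,1,-1)$, $\bl\equiv(0,-1,-1)$ and its negative give the two other values. If $\rho\equiv-1$, we interchange $\bk$ and $\bl$. After normalizing, $\bk$ becomes $(-1,0,1)$ or $\pm(-1,1,1)$, so that (2) holds again.
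\end{proof}

Together with \eqref{Lift}, Lemma \ref{Gauss} and Theorem \ref{KSThm}, this proves that (iii) implies (i).

\section{Eschenburg Spaces, Smooth Structures}\label{Sec:Smooth}

We keep the class of Proposition \ref{Class}. By Lemma \ref{Gauss}, all its Eschenburg spaces have $s_1\in s_1(M)+\frac1{28}\Z/\Z$. To prove that (iii) implies (ii), we have to show that all 28 values occur. We fix $a$ and $m$ in \eqref{Lift} and let $t$ vary.

\subsection{Choice of the Family}

Consider the invertible residue classes modulo $112r$ which are congruent to 2 modulo $r$. Let $\mathcal P$ be a finite set of primes $>7$ containing two primes from each of these classes. By Dirichlet's theorem and the Chinese remainder theorem we can make the following choices.
\begin{itemize}
\item $a$ is the product of the primes in $\mathcal P$ and one further prime $>7$, and it lies in the prescribed class modulo $24r$.
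\item $m=1+au>a+r$ lies in the prescribed class modulo $24r$. Modulo each prime factor of $a$ we have $\rho u\not\equiv0,1$ and $\rho(u-1)\not\equiv0,-1$.
\item If $7\nmid r$, then $a\equiv1\bmod7$, and $m\equiv2$ or $3\bmod7$ is chosen so that $7\nmid m(m-a)-\rho$.
\end{itemize}
Let $\Pi:=24r\,m(m-a)$. This number is prime to $a$, and it is prime to 7 if $7\nmid r$. Fix $t_0$ such that $at_0-\rho$ lies in the class prescribed for $n$. We call $t$ \emph{admissible} if $t\equiv t_0\bmod\Pi$, if $b$, $c$ and $n-a$ are positive, and if $a,b,c$ are pairwise coprime. The corresponding Eschenburg space is denoted by $E_t$.

\begin{lemma}\label{Admiss}
Let $g,g'\in\mathcal P$ be distinct. There is an infinite arithmetic progression of admissible $t$ with $\gcd(t,a)=g$ and $\gcd(t-1,a)=g'$. If $7\nmid r$, its common difference is prime to $7$. The same holds if $\Pi$ is multiplied by powers of primes dividing $2r$.
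\end{lemma}

\begin{proof}
Modulo $a$ we have $b\equiv t-\rho u$ and $c\equiv t-1-\rho(u-1)$. Take $t\equiv0\bmod g$ and $t\equiv1\bmod g'$. Modulo the other prime factors of $a$, avoid the zeros of $t$, $t-1$, $b$ and $c$. By the choice of $u$, the product $bc$ is then prime to $a$.

A common prime factor of $b$ and $c$ divides
\[
(m-a)b-mc=m(m-a)-\rho>0 .
\]
It does not divide $6r$ by Proposition \ref{Class} (2), hence it does not divide $m(m-a)$, and it is not 7. For the finitely many remaining candidates we fix a residue of $t$ for which $b$ is a unit.
\end{proof}

\subsection{The Invariant $s_1$ along the Family}

For $g$ prime to $r$ define
\begin{equation}\label{JDef}
J(g):=\sum_{j=1}^{g-1}\Big(\cot^2\frac{\pi j}g+14\csc^2\frac{\pi j}g\Big)\csc^2\frac{\pi rj}g .
\end{equation}

\begin{prop}\label{Jump}
There is a real polynomial $f$ of degree at most two such that, for all admissible $t$,
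\[
224\,s_1(E_t)\equiv f(t)-J\big(\gcd(t,a)\big)+J\big(\gcd(t-1,a)\big)\mod224 .
\]
The coefficient of $t^2$ in $f$ is
\begin{equation}\label{Lead}
\frac{(a^2-am+m^2)^2-1}{\rho\,a\,m(m-a)} .
\end{equation}
\end{prop}

\begin{proof}
We call a function of the admissible $t$ \emph{tame} if it is given by a rational function of $t$. The proof uses the residue theorem twice, as in Zagier's proof of the reciprocity law \cite{Zag}. Put $q:=b-c=m+n-a$. The identities
\begin{equation}\label{TwoDet}
ab=mn+\rho,\qquad ac=(m-a)(n-a)+\rho
\end{equation}
and \eqref{Free} show that $mn$ is prime to $abr$, and that $(m-a)(n-a)$ is prime to $acr$.\\

\noindent\emph{Step 1: Three Dedekind sums.} The orbifold $W$ from the proof of Proposition \ref{EschLocal} has isolated singularities of orders $a,b,c$. Their weights are
\[
(b,c,m-a,-n),\qquad(a,c,m-b,-n),\qquad(a,b,m-b,m-a).
\]
We reduce the last two modulo $b$ and $c$, respectively. Proposition \ref{IsolProp} and \eqref{Numbers} give
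\begin{equation}\label{Kruggel}
224\,s_1(E_t)\equiv\frac{(A-2\rho)^2}{\rho\,abc}-\operatorname{sgn}\rho+\mathcal D\mod 224,
\end{equation}
where
\[
\mathcal D=-D(a;b,c,m-a,n)+D(b;a,q,m,n)-D(c;a,q,m-a,n-a).
\]

\noindent\emph{Step 2: The first reciprocity.} Consider
\[
U:=\ct(b)\,\Psi(a,q,m,n)-\ct(c)\,\Psi(a,q,m-a,n-a).
\]
It tends to 0 as $\operatorname{Im}w\to\pm\infty$, so the residues of $\pi U$ on $\C/\Z$ add up to zero. Let $Z:=Z_m\cup Z_{m-a}$.

All weights are fixed modulo $2m(m-a)$, so the residues at points of $Z$ are tame. They are $O(t)$. Indeed, for each of the two products the residue is a form of degree $j-1$ in the weights, divided by the product of the $j$ weights which cause the pole, and at most two of these are bounded. Any terms of $\mathcal D$ which belong to points of $Z$ are tame and bounded as well. It remains to consider the poles outside $Z$.

The poles of $\ct(b)$ and $\ct(c)$ produce the terms of the second and third sum in $\mathcal D$.

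The weight $q$ produces no poles. To see this, view $U$ as a function of four independent variables $aw,bw,mw,nw$. On the hyperplanes $qw\in\Z$ we have
\[
\ct(b)=\ct(c),\quad\ct(m-a)\ct(n-a)=\ct(m)\ct(n),\quad\cs(m-a)\cs(n-a)=\cs(m)\cs(n),
\]
so the simple poles of the two products cancel.

At a non-zero point of $Z_a$ we use
\[
\big(\ct(b)-\ct(c)\big)\ct(q)=-1-\ct(b)\ct(c),\qquad\big(\ct(b)-\ct(c)\big)\cs(q)=-\cs(b)\cs(c).
\]
The residue is therefore $-\frac1a\big(\Psi(b,c,m-a,n)+\ct(m)\ct(n)\big)$. By continuity in the four variables, this also holds if $qw\in\Z$. Summing over these points gives the first sum in $\mathcal D$ and a term independent of $t$.

Finally, the residues at the points of $Z_n\setminus Z$ and $Z_{n-a}\setminus Z$ caused by the weights $n$ and $n-a$ are
\[
\frac1n\ct(b)\,\Psi(a,m-a,m)\qquad\text{and}\qquad-\frac1{n-a}\ct(c)\,\Psi(a,m-a,m).
\]
In the sums over these points we substitute $w\mapsto aw$ and use \eqref{TwoDet}. With
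\[
\Phi:=\ct(\rho)\,\Psi\big(a^2,a(m-a),am\big),\qquad\Sigma(\nu):=\frac1\nu\sum_{w\in Z_\nu\setminus Z}\Phi,
\]
we arrive at
\begin{equation}\label{Step2}
\mathcal D=-\Sigma(n)+\Sigma(n-a)+\big(\text{a tame function which is }O(t)\big).
\end{equation}
The function $\Phi$ no longer depends on $t$.\\

\noindent\emph{Step 3: The second reciprocity.} Let $\nu$ be $n$ or $n-a$. The poles of $\Phi$ lie in $Z_r\cup Z_{am}\cup Z_{a(m-a)}\cup Z_{a^2}$, and this set meets $Z_\nu$ precisely in $Z_\nu\cap Z$. Hence $\Sigma(\nu)$ is a constant minus the sum of the residues of $\pi\ct(\nu)\Phi$ over this set.

The class of $\nu$ modulo $ar\,m(m-a)$ is independent of $t$. So all these residues are tame, except those at $Z_{a^2}\setminus Z_a$. The latter are simple poles. As $m\equiv1\bmod a$, their sum is
\[
K(\nu)=\frac1{a^2}\sum_{\substack{j\bmod a^2\\ a\nmid j}}\psi(j)\cot\frac{\pi\nu j}{a^2}\cot\frac{\pi\rho j}{a^2},\qquad
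\psi(j):=\cot^2\frac{\pi j}a+14\csc^2\frac{\pi j}a .
\]
Write $\nu=a\kappa-\rho$, so that $\kappa$ is $t$ or $t-1$. With $\xi=\pi\rho j/a^2$ and $\eta=\pi\kappa j/a$, the product of the two cotangents is $-\cot(\xi-\eta)\cot\xi$. Let $j$ run through a fixed class modulo $a$. Then $\eta$ is fixed modulo $\pi$, while $\xi$ runs through a coset of $\frac\pi a\Z/\pi\Z$.

If $a\nmid\kappa j$, the identity
\[
\cot(\xi-\eta)\cot\xi=\cot\eta\,\big(\cot(\xi-\eta)-\cot\xi\big)-1
\]
shows that $\sum\cot(\xi-\eta)\cot\xi=-a$, because translation by $\eta$ permutes the coset. If $a\mid\kappa j$, this sum is $\sum\cot^2\xi=a^2\csc^2(\pi\rho j/a)-a$. Therefore
\[
K(\nu)=\frac1a\sum_{j=1}^{a-1}\psi(j)-J\big(\gcd(\kappa,a)\big).
\]
Together with \eqref{Kruggel} and \eqref{Step2}, this proves the formula with a rational function $f$.\\

\noindent\emph{Step 4: The function $f$.} The first term of \eqref{Kruggel} is
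\[
\frac{(a^2-am+m^2)^2}{\rho\,a\,m(m-a)}\,t^2+O(t).
\]
The residue of $\pi\ct(\nu)\Phi$ at $0$ is $-\nu^3/\big(3\rho a^4m(m-a)\big)+O(\nu)$. It contributes $-t^2/\big(\rho a\,m(m-a)\big)+O(t)$ to \eqref{Step2}. At a non-zero point of $Z_a$, the residue is a quadratic polynomial in $\nu$ whose coefficients are the same for $n$ and $n-a$. It contributes $O(t)$. All other poles of $\Phi$ are simple and contribute $O(1)$. Thus $f(t)$ is \eqref{Lead} times $t^2$, up to $O(t)$.

On a progression as in Lemma \ref{Admiss}, the values of $f$ lie in one coset of $8\Z$, since $28s_1(E_t)$ is constant. Their third differences are integers and tend to zero, so they eventually vanish. Hence $f$ is a polynomial.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}

We need the following facts about $J$, which are proved in the appendix.

\begin{lemma}\label{JLemma}
Let $g\equiv2\bmod r$ be positive and prime to $14$. Then $J(g)$ lies in $\Z_{(2)}\cap\Z_{(7)}$.
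\begin{enumerate}
\item[(1)] $J(g)\equiv g^2-1\bmod32$.
\item[(2)] $J(g)$ modulo $7$ depends only on $g$ modulo $7r$. As $g$ varies, it takes four values if $7\mid r$, and at least two values if $7\nmid r$.
\end{enumerate}
\end{lemma}

We have to show that $28\big(s_1(E_t)-s_1(M)\big)\in\Z/28=\Z/4\times\Z/7$ takes all values. For $t$ as in Lemma \ref{Admiss}, it equals
\[
\tfrac18\big(f(t)-J(g)+J(g')\big)
\]
up to an additive constant. The non-constant coefficients of $f$ are rational by Step 4 above. After multiplying $\Pi$ by a power of 2, we may thus assume that $f(t)$ is constant modulo $32\Z_{(2)}$. If $7\mid r$, we assume in the same way that it is constant modulo $7\Z_{(7)}$.\\

\noindent\textbf{The Component in $\boldsymbol{\Z/7}$.} If $7\mid r$, then $J(g)$ and $J(g')$ range independently over a set of four residues. Their difference takes all values.

Let $7\nmid r$. Up to a constant, $f/8$ is integer valued on a progression whose difference is prime to 7. Hence its non-constant coefficients lie in $\Z_{(7)}$. The number \eqref{Lead} is a unit there, since $a^2-am+m^2\equiv3$ or $0\bmod7$. For every choice of $g,g'$, the parameter $t$ runs through all residues modulo 7. So $f/8$ runs through an affine image $\mathcal S$ of $\{0,1,2,4\}$, which does not depend on $g,g'$. By Lemma \ref{JLemma}, the term $\frac18(J(g')-J(g))$ takes values $0,\gamma,-\gamma$ with $\gamma\ne0$. The set $\{3,5,6\}$ is not an arithmetic progression in $\Z/7$. Thus every progression of length three meets $\mathcal S$, which means that $\mathcal S+\{0,\pm\gamma\}=\Z/7$.\\

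\noindent\textbf{The Component in $\boldsymbol{\Z/4}$.} So far we have only used the classes of $g$ and $g'$ modulo $7r$. The class of $g$ modulo 16 is still free. For $g\equiv1,3,5,7\bmod 16$ we get $J(g)/8\equiv0,1,3,2\bmod4$.\\

Hence $s_1(E_t)=s_1(M)$ for some admissible $t$, and $E_t$ is diffeomorphic to $M$ by Theorem \ref{KSThm}. This proves that (iii) implies (ii). Since (ii) trivially implies (i), Theorem \ref{Main} is proved.\qed

\section{Solving the Congruences}\label{Sec:Cong}

Let $\ell^e$ be the exact power of $\ell$ dividing $r$. Modulo $\ell^e$, a solution of \eqref{Cong} is a matrix of determinant zero with $a$ invertible. So there are $u,v\in(\Z/\ell^e)^2$ with
\[
a=u_1v_1,\qquad n=u_1v_2,\qquad m=u_2v_1,\qquad b=u_2v_2 .
\]
Put $N(u):=u_1^2-u_1u_2+u_2^2$ and $C(u):=u_1u_2(u_1-u_2)$. One checks that $abc=C(u)C(v)$ and $A=N(u)N(v)$. With $A_0$ as in \eqref{Pont}, the reduction of \eqref{Cong} modulo $\ell^e$ thus reads
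\begin{equation}\label{UV}
\lambda\,C(u)C(v)\equiv1,\qquad N(u)N(v)\equiv A_0\mod\ell^e .
\end{equation}
For $\ell\ge5$, this is the full condition at $\ell$.

\begin{lemma}\label{Inert}
If $\ell\equiv2\bmod3$ and $\ell\mid A_0$, then \eqref{UV} has no solution.
\end{lemma}

\begin{proof}
The form $N$ is anisotropic modulo $\ell$. So $u$ or $v$ would vanish modulo $\ell$, contradicting the first congruence.
\end{proof}

If $\ell\equiv1\bmod3$, we fix a root $\zeta$ of $\zeta^2-\zeta+1$ modulo $\ell^e$. For either choice of the root,
\begin{equation}\label{Iso}
N(\tau,\tau\zeta)=0,\qquad C(\tau,\tau\zeta)=\tau^3 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{Large}]
Since $x^2$ generates $H^4(M)$, the class $\lambda$ is a unit modulo $r$. By Theorem \ref{Main} and Lemma \ref{Inert}, it remains to solve \eqref{UV} for $\ell>750$ in two cases.

\emph{Assume that $\ell\nmid A_0$.} Let
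\[
j(w):=\frac{N(1,w)^3}{C(1,w)^2}=\frac{(1-w+w^2)^3}{w^2(1-w)^2},\qquad I:=\lambda^2A_0^3 .
\]
Rescaling $u$ by $\tau$ multiplies $N$ by $\tau^2$ and $C$ by $\tau^3$. It therefore suffices to solve $j(w)j(w')=I$.

Over $\overline{\mathbb F}_\ell$, the maps $w\mapsto j(w)$ and $w'\mapsto I/j(w')$ are Galois covers of the projective line with group $S_3$. They are ramified with indices $3,2,2$ over $0,\frac{27}4,\infty$ and over $\infty,\frac{4I}{27},0$, respectively. Their quadratic subcovers have different branch points, so the two covers are linearly disjoint. The normalized fiber product is thus geometrically irreducible of degree 36. Its genus is at most 13 by the Riemann--Hurwitz formula. At most $6+18+6=30$ of its points lie over $0,\frac{27}4,\infty$. By Weil's bound it has at least $\ell+1-26\sqrt\ell>30$ points over $\mathbb F_\ell$. This gives a solution modulo $\ell$ with $j'(w)\neq0$, and Hensel's lemma lifts it.

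\emph{Assume that $\ell\mid A_0$ and $\ell\equiv1\bmod3$.} The smooth cubic $\lambda C(v)=v_0^3$ has more than nine points over $\mathbb F_\ell$. So it has one with $v_0\ne0$ and $N(v)\ne0$. By \eqref{Iso}, the vector $u=v_0^{-1}(1,\zeta)$ solves \eqref{UV} modulo $\ell$. The Jacobian of $(N,C)$ is $(2u_1-u_2)(u_1-2u_2)(u_1+u_2)$, which is non-zero at this point. Thus Hensel's lemma applies again.
\end{proof}

\section{The Manifolds $Q_k$ and $R$}\label{Sec:Qk}

We now compute $\lambda$ and $\mu$ for the manifolds of Grove, Wilking and Ziller. To this end we view them as circle bundles over 6-dimensional orbifolds.

\subsection{Geometric Preliminaries}

Let $G=S^3\times S^3$, and consider the cohomogeneity one $G$-manifold $M$ with principal isotropy group $H=\{(\pm1,\pm1),(\pm i,\pm i)\}$ and singular isotropy groups $K^\pm=K_0^\pm\cdot H$, where
\[
K_0^-=\{(e^{ip_-\theta},e^{iq_-\theta})\},\qquad K_0^+=\{(e^{jp_+\theta},e^{jq_+\theta})\}.
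\]
The slopes $(p_\pm,q_\pm)$ are pairs of coprime positive integers, with $q_+$ even and the other three odd. After interchanging the factors of $G$ if necessary, the manifolds of \cite{GWZ} are
\[
Q_k:\ (p_-,q_-)=(1,1),\ \{p_+,q_+\}=\{k,k+1\};\qquad R:\ (p_-,q_-)=(3,1),\ (p_+,q_+)=(1,2).
\]
By \cite[Thm.~13.5]{GWZ} and \cite[Prop.~1.1]{EU}, the manifold $M$ is simply connected and has the cohomology ring of type $E_r$, with $r=|p_-^2q_+^2-p_+^2q_-^2|$. The circles $K_0^-$ and $K_0^+$ meet $H$ in groups of order 4 and 2. These are their weights on the normal disks of the singular orbits.\\

\noindent\textbf{The Generator of $\boldsymbol{H^2(M)}$.} As $BG$ is 3-connected, $H^2(M)=H^2_G(M)$. By the Mayer--Vietoris sequence, this is the group of pairs of characters of $K^\pm$ which agree on $H$. A character of $K^+$ is trivial on $K_0^+$, because conjugation by $(i,i)$ inverts this circle. Moreover, $K_0^+\cap H=\langle(-1,1)\rangle$ and $K^-=K_0^-\times\langle(-1,1)\rangle$. Hence $H^2(M)$ is generated by an equivariant line bundle $L$ on which $K_0^-$ has weight 1 and $K_0^+$ has weight 0. The element $(1,-1)$ acts trivially on $M$, and by $-1$ on $L$.\\

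\noindent\textbf{The Spin Structure.} A generic orbit of the second factor of $G$ is an $\mathbb RP^3$ with trivial normal bundle. The bundle $L$ is non-trivial on it, so this orbit detects $H^2(M;\Z/2)$. It follows that $M$ is spin.

The non-zero weights of $K_0^-$ and $K_0^+$ on the tangent spaces are $(2p_-,2q_-,4)$ and $(2p_+,2q_+,2)$. Both sums are divisible by 4. Therefore the elements $(-1,-1)$ and $(-1,1)$, which correspond to $\theta=\pi$, act trivially on the spin structure. So the circle
\[
S:=(\{1\}\times S^1)/\langle(1,-1)\rangle
\]
acts on $M$ and on its spin structure. Its isotropy groups have orders dividing $p_-p_+$.

\subsection{The Invariants}

\begin{prop}\label{CohomOne}
Put
\[
Y=\frac1{4p_-^2},\qquad F=\frac{q_-^2}{p_-^2}-\frac{q_+^2}{p_+^2},\qquad P=\frac4{p_-^2}-\frac1{p_+^2}.
\]
For a suitable orientation of $M$ and all $\ell\nmid p_-p_+$,
\begin{align*}
\frac\lambda r&\equiv\frac{2Y^2}F+5Y+\frac{3F}8+\frac P{12}&&\bmod2\Z_{(\ell)},\\
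\frac\mu r&\equiv\frac{2Y^2-YP}F+10Y+\frac{3F}8-\frac{3P}4&&\bmod24\Z_{(\ell)} .
\end{align*}
\end{prop}

\begin{proof}
The orbifold $Z:=M/S$ is an $S^2$-bundle over the 4-orbifold $B:=M/(\{1\}\times S^3)$. Let $T$ be its vertical tangent bundle and $e:=c_1(T)$. Then $M$ is the circle bundle of $T$, and it bounds the disk bundle $W$. Since $Z$ is spin, $W$ has a spin$^c$ structure with determinant $T$. Moreover, $p_1(W)=p_1(B)+2e^2$, and $e^2$ is pulled back from $B$. Let $y\in H^2(B;\Q)$ be the equivariant Chern class of $L$. After twisting by a character of weight $\pm1$, the bundle $L$ descends to $Z$, with first Chern class $z=y+e/2$.

We claim that
\begin{equation}\label{Base}
\int_By^2=Y,\qquad\int_Be^2=F,\qquad\int_Bp_1(B)=P .
\end{equation}
We use the orbifold localization formula \cite{Mei} for a circle in the first factor of $G$. The singular orbits in $B$ are an $S^2$ with two fixed points and an $\mathbb RP^2$ with one. The orbifold groups at these points have order $p_-$ and $p_+$. The tangent weights are $(2,4/p_-)$ and $(2,2/p_+)$, up to sign. So the denominators in the localization formula are $\pm8$ and $\pm4$. The two points on $S^2$ contribute equally, as the Weyl group interchanges them. Since $\int_B1=0$, the third point has the opposite sign. Thus, for a suitable orientation, a $G$-equivariant class of degree 4 with values $\omega_\pm$ at the fixed points has integral $(\omega_--\omega_+)/4$. For the three classes in \eqref{Base}, the pairs $(\omega_-,\omega_+)$ are
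\[
\Big(\frac1{p_-^2},\,0\Big),\qquad\Big(\frac{4q_-^2}{p_-^2},\,\frac{4q_+^2}{p_+^2}\Big),\qquad\Big(4+\frac{16}{p_-^2},\,4+\frac4{p_+^2}\Big).
\]
This proves \eqref{Base}.

The Thom class of $W$ maps to $e$, the integral of $e$ over a fiber of $Z\to B$ is 2, and $y^2=(Y/F)e^2$. On $[W,M]$ we therefore have
\[
e^4=2F,\quad y^2e^2=2Y,\quad y^4=\frac{2Y^2}F,\quad e^2p_1(B)=2P,\quad y^2p_1(B)=\frac{2YP}F,
\]
and the monomials of odd degree in $e$ vanish. With $w_j:=jy+(j+1)e/2$, the integrand of Proposition \ref{LocalProp} is
\[
\frac{w_j^4-(e/2)^4}{24}-\frac{\big(w_j^2-(e/2)^2\big)\,p_1(W)}{48}.
\]
This gives, modulo $24\Z_{(\ell)}$,
\[
24s_2\equiv\frac{2Y^2-YP}F+10Y+\frac{3F}8-\frac{3P}4,\qquad
24s_3\equiv\frac{32Y^2-4YP}F+100Y+6F-2P,
\]
and the assertion follows.
\end{proof}

\begin{remark}
For $Q_1$ we obtain $\lambda/r=1/3$ and $s_2=-1/36$. Proposition \ref{EschLocal} gives the same values for $\bk=(1,1,1)$ and $\bl=(0,0,3)$, the Aloff--Wallach space to which $Q_1$ is known to be diffeomorphic.
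\end{remark}

\subsection{Proof of Theorem \ref{Qk}}

For $R$ we have $Y=1/36$, $F=-35/9$ and $P=-5/9$. Then $(\lambda-\mu)/r\equiv YP/F\equiv0$ modulo $\Z_{(5)}$. By \eqref{Pont}, this means that $5\mid A_0$. Lemma \ref{Inert} and Theorem \ref{Main} show that $R$ is not homeomorphic to an Eschenburg space.

Now let $M=Q_k$, and write $(p,q):=(p_+,q_+)$ and $\rho:=p^2-q^2=\pm r$. Since $p-q=\pm1$,
\[
Y=\tfrac14,\qquad F=\rho/p^2,\qquad P=4-1/p^2,\qquad4p^2=(\rho+1)^2 .
\]
The number $p$ is prime to $2r$, so Proposition \ref{CohomOne} applies at all primes which matter in Theorem \ref{Main}.\\

\noindent\textbf{The Prime 2.} With $\tau:=q/p\in2\Z_{(2)}$ we have $F=1-\tau^2$ and $1/p^2=(1-\tau)^2$. Therefore
\[
\frac\lambda r\equiv2+\frac\tau6-\frac{\tau^2}3+\frac{\tau^4}{8F}\equiv\frac q2\mod2\Z_{(2)} .
\]
By Lemma \ref{Pi4}, $\pi_4(Q_k)$ vanishes precisely if $q\equiv2\bmod4$. This is condition (a).\\

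\noindent\textbf{The Primes Dividing $\boldsymbol r$.} Let $\ell\mid r$. Note that $P$ is divisible by 3 if $\ell=3$. Using $p^2\equiv(1+2\rho)/4\bmod r'$, we find
\[
\frac\rho r\,\lambda\equiv\frac{p^2}8\equiv\frac1{32}\bmod r,\qquad
\frac\rho r\,\mu\equiv\frac{2-7p^2}8+\frac{5\rho}2\equiv\frac1{32}+\frac{33\rho}{16}\equiv\frac1{32}\bmod r' .
\]
In particular $A_0=0$, that is, $p_1(Q_k)=0$. The common sign of $\lambda$ and $\mu$ does not affect the solvability of \eqref{Cong} at any prime. The system \eqref{UV} thus becomes
\[
C(u)C(v)\equiv32,\qquad N(u)N(v)\equiv0\mod\ell^e .
\]

If $\ell\equiv2\bmod3$, there is no solution by Lemma \ref{Inert}.

If $\ell=7$, we may assume that $N(u)\equiv0\bmod7$. Then $C(u)\equiv\pm1$ by \eqref{Iso}, so we would need $C(v)\equiv\pm4$. But the non-zero values of $C$ modulo 7 are $\pm1$ and $\pm2$. Hence there is no solution.

If $\ell\equiv1\bmod3$ and $\ell\ge13$, the smooth cubic $C(v)=32v_0^3$ has at least $\ell+1-2\sqrt\ell>3$ points over $\mathbb F_\ell$. So it has one with $v_0\ne0$. By Hensel's lemma, $32/C(v)$ is a cube modulo $\ell^e$, and \eqref{Iso} provides a solution.

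Let $\ell=3$. If $C(u)$ is a unit, then $u_2\equiv-u_1\bmod3$, and $N(u)=(u_1+u_2)^2-3u_1u_2$ is divisible by 3 exactly once. The same holds for $v$, so there is no solution for $e\ge3$. For $e\le2$ we solve \eqref{Cong} directly with $(a,b,m,n)=(1,1,2,-k)$. Here $ab-mn=r$, $abc=k$ and $A=(k+2)^2$. Consequently,
\begin{align*}
abc+32&=\tfrac12(r+63)\equiv0\bmod3^e,\\
abc+32(1-A+2r)&=\tfrac12(-16r^2+33r-81)\equiv0\bmod3^{e+1}.
\end{align*}
These are the congruences \eqref{Cong} at the prime 3 for $\lambda\equiv\mu\equiv-1/32$.

Thus \eqref{Cong} is solvable precisely if condition (b) holds. Theorem \ref{Qk} now follows from Theorem \ref{Main}.\qed

\appendix
\section{Some Computations}

Here we prove Lemma \ref{JLemma}. For coprime positive integers $g,r$ let
\[
S(g,r):=\sum_{j=1}^{g-1}\csc^2\frac{\pi j}g\,\csc^2\frac{\pi rj}g,\qquad
S'(g,r):=\sum_{j=1}^{g-1}\cot\frac{\pi rj}g\,\cot\frac{\pi j}g\,\csc^2\frac{\pi j}g .
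\]
The residue theorem for $\ct(g)\cs(1)^2\cs(r)^2$ gives
\begin{equation}\label{Recip}
45r^2S(g,r)=g^4+5(1+r^2)g^2-(3r^4+5r^2+3)+45g^2S(r,g)+90g\,S'(r,g).
\end{equation}
Let $r$ be odd. Then $S(2,r)=1$ and $S'(2,r)=0$. We apply \eqref{Recip} to the pair $(r,2)$, and the residue theorem to $\ct(r)\ct(2)\ct(1)\cs(1)^2$. This yields
\[
180\,S(r,2)=r^4+70r^2-71,\qquad90\,S'(r,2)=r^4-20r^2+19 .
\]
If $g\equiv2\bmod r$, these are the two sums on the right hand side of \eqref{Recip}. By \eqref{JDef} we have $J(g)=15S(g,r)-(g^2-1)/3$, and so
\begin{equation}\label{JExpl}
12r^2J(g)=(g-2)^2(4g^2+16g-3)+r^2(86g^2-80g-16)+r^4(g^2+4g-12).
\end{equation}

\begin{proof}[Proof of Lemma \ref{JLemma}]
Write $r^2=1+8h$. The right hand side of \eqref{JExpl} equals
\[
4(g^2-1)(g^2+10)+64h(11g^2-9g-5)+64h^2(g^2+4g-12).
\]
For odd $g$, the last two brackets are odd, so the last two terms add up to a multiple of 128. Hence $3r^2J(g)\equiv(g^2-1)(g^2+10)\bmod32$. Since $8\mid g^2-1$ and $g^2+10\equiv3r^2\bmod4$, part (1) follows.

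If $7\nmid r$, then \eqref{JExpl} expresses $J$ modulo 7 as a polynomial of degree four in $g$. It cannot be constant on the six non-zero residues. If $7\mid r$, write $g=2+ry$. Then \eqref{JExpl} gives $12J(g)\equiv45y^2+168\equiv3y^2\bmod7$, which takes four values. This proves (2).
\end{proof}

\end{document}
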